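\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The connectivity criterion for STFT phase retrieval]{A short proof of the connectivity criterion for STFT phase retrieval on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartusel proved that, for a window which decays exponentially on $\R^d$ or is one-sided on $\R$, the modulus of the short-time Fourier transform determines a signal up to exactly one phase factor on each connectivity component of its support. We give a short, self-contained proof. The Schwarz reflection principle handles both window classes at once, and Fubini's theorem replaces the iterative propagation of phases. The proof also covers further windows, such as those supported in an orthant of $\R^d$.
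\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of a signal $f\in L^2(\R^d)$ with respect to a non-zero window $g\in L^2(\R^d)$ is the continuous function
\[
V_gf(y,\omega)=\int_{\R^d}f(t)\overline{g(t-y)}e^{-2\pi i\langle t,\omega\rangle}\dd t\qquad(y,\omega\in\R^d).
\]
STFT phase retrieval asks how much of $f$ is determined by $|V_gf|$. The question comes from ptychography and audio processing; see \cite{GKR} for a survey.

If the ambiguity function $V_gg$ has no zeros, then only a global phase is lost \cite{GKR}. By a recent result, this is still true when the interior of its zero set is bounded \cite{DJLT}. For a compactly supported window, however, distant parts of a signal can be given independent phases. In finite dimensions, such ambiguities are described by a graph on the support of the signal \cite{AW,LCHSS}. Bartusel \cite[Theorem 5.1.13]{Bar} obtained a complete description of this kind on $L^2(\R^d)$, for windows of exponential decay and, if $d=1$, for one-sided windows. Our purpose is to give a simpler proof of his theorem.

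We keep the plan of \cite{Bar}: first recover the products $f(t)\overline{f(t-x)}$ for all $x$ in an open set $X$ depending on the window, and then read off the phases. Both steps become shorter.

For the first step, \cite{Bar} shows that the zeros of $V_gg(x,\cdot)$ form a null set, using holomorphic functions of several variables for one window class and Hardy spaces for the other. It is enough to know that the zeros have no interior point. This follows for both classes from a single application of the reflection principle.

The main saving is in the second step. In \cite[Sections 5.2 and 5.3]{Bar}, density estimates and Fubini's theorem produce one base point. Its phase is then spread through an increasing sequence of sets by tiling and compactness arguments. We observe that \emph{almost every} point $t$ with $f(t)\neq0$ is a base point, and that it fixes the phase almost everywhere on the whole open set $t+X$. It then remains only to compare two constants on an overlap.

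The ingredients are classical. The deconvolution in Section \ref{sec:prod} is the usual ambiguity function relation, written with one Fourier transform at a time; compare \cite{RB} and \cite[Section 2]{AW}. Freezing one variable in $f(s)\overline{f(t)}$ is the standard way to recover $f$ from $V_ff$. Local phases are also compared on overlapping intervals in \cite[Section 3]{CLSZ}, for two compactly supported windows. The definition of connectivity and the easy implication of the theorem are Bartusel's, who traces the set $X$ back to Jaming \cite{Jam}.

\subsection{Structure of the paper}

Section \ref{sec:prod} shows that $|V_gf|$ carries the same information as the products above (Theorem \ref{thm:prod}). In Section \ref{sec:main} we state and prove the connectivity criterion (Theorem \ref{thm:main}) and give two examples. No result of \cite{Bar} is used.

\subsection{Notation}

Elements of $L^p(\R^d)$ are represented by Borel functions $\R^d\to\C$, and $\equiv$ denotes equality almost everywhere. We write $\T:=\{z\in\C\mid |z|=1\}$ and $T_xh:=h(\cdot-x)$. The Fourier transform $\widehat h(\omega):=\int h(t)e^{-2\pi i\langle t,\omega\rangle}\dd t$ maps $L^1(\R^d)$ injectively into the continuous functions. For $h\in L^2(\R^d)$ and $x\in\R^d$, let
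\[
h_x:=h\cdot\overline{T_xh}\in L^1(\R^d),\qquad\text{so that}\qquad\widehat{h_x}=V_hh(x,\cdot).
\]
Since translation is continuous on $L^2$, the map $x\mapsto h_x$ is continuous from $\R^d$ to $L^1$.

A signal $f$ is \emph{phase retrievable} with respect to $g$ if every $\tilde f\in L^2(\R^d)$ with $|V_g\tilde f|=|V_gf|$ satisfies $\tilde f\equiv\gamma f$ for some $\gamma\in\T$.

\section{The information contained in the measurement}\label{sec:prod}

\subsection{Windows and admissible translations}

\begin{definition}
Let $\mathcal W(\R^d)$ be the set of all non-zero $g\in L^2(\R^d)$ for which there is a basis $v_1,\dots,v_d$ of $\R^d$ such that
\[
e^{\langle\cdot,v_j\rangle}g\in L^2(\R^d)\qquad(1\leq j\leq d).
\]
The set of \emph{admissible translations} of $g$ is $X:=\{x\in\R^d\mid g_x\not\equiv0\}$.
\end{definition}

This includes the non-zero windows of both classes considered in \cite{Bar}:
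\begin{enumerate}[1)]
\item If $\int|g(t)|^2e^{\sigma\|t\|_2}\dd t<\infty$ for some $\sigma>0$ (\emph{exponential decay}), take the standard basis multiplied by $\sigma/2$.
\item If $d=1$ and $g\equiv0$ on $(-\infty,0)$ (\emph{one-sided} windows), take $v_1=-1$. Any other half-line is covered by $v_1=\pm1$.
\end{enumerate}
The set $X$ is open, because $x\mapsto\|g_x\|_1$ is continuous. It contains $0$, and $X=-X$ because $g_{-x}=\overline{T_{-x}g_x}$.

\begin{lemma}\label{lm:dense}
Let $g\in\mathcal W(\R^d)$ and $x\in X$. Then $\widehat{g_x}$ is non-zero on a dense set.
\end{lemma}

\begin{proof}
Let $Z$ be the interior of the zero set of $\widehat{g_x}$. Take $\omega\in Z$ and $v\in\{v_1,\dots,v_d\}$, and put
\[
F(\zeta):=\int_{\R^d}g_x(t)e^{-2\pi i\langle t,\omega\rangle}e^{-i\zeta\langle t,v\rangle}\dd t\qquad(0\leq\operatorname{Im}\zeta\leq1).
\]
The integrand is dominated by $(1+e^{\langle\cdot,v\rangle})|g|\cdot|T_xg|$, which is a product of two $L^2$-functions. So $F$ is continuous on the closed strip and holomorphic in its interior. For real $r$ we have $F(2\pi r)=\widehat{g_x}(\omega+rv)$, so $F$ vanishes on a real interval around $0$. By the Schwarz reflection principle, $F$ extends holomorphically across this interval. By the identity theorem and continuity, $F=0$ on the closed strip.

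Thus $\widehat{g_x}$ vanishes on the open set $Z+\R v$. This gives $Z+\R v_j\subseteq Z$ for every $j$, so $Z$ is either empty or all of $\R^d$. The second case is excluded by $g_x\not\equiv0$.
\end{proof}

\subsection{Phase retrieval and products of translates}

\begin{theorem}\label{thm:prod}
Let $g\in\mathcal W(\R^d)$ and $f,\tilde f\in L^2(\R^d)$. Then $|V_gf|=|V_g\tilde f|$ if and only if $f_x\equiv\tilde f_x$ for every $x\in X$.
\end{theorem}

\begin{proof}
Let $\Delta_x:=f_x-\tilde f_x$. Write $|V_gf|^2=V_gf\cdot\overline{V_gf}$ as a double integral in the variables $t$ and $t-x$, and do the same for $\tilde f$. For all $y,\omega\in\R^d$, this gives
\begin{equation}\label{eq:diff}
|V_gf(y,\omega)|^2-|V_g\tilde f(y,\omega)|^2
=\int_{\R^d}\underbrace{\int_{\R^d}\Delta_x(t)\overline{g_x(t-y)}\dd t}_{=:K(x,y)}\;e^{-2\pi i\langle x,\omega\rangle}\dd x.
\end{equation}
The double integral converges absolutely, since $f\,\overline{T_yg}$ and $\tilde f\,\overline{T_yg}$ are integrable. If $\Delta_x\equiv0$ for all $x\in X$, then $K=0$, because $g_x\equiv0$ for all other $x$. This proves the ``if'' part.

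Conversely, suppose that \eqref{eq:diff} vanishes. Then $K(\cdot,y)\equiv0$ for every $y$, by injectivity of the Fourier transform. By Fubini's theorem, $K(x,\cdot)\equiv0$ for almost every $x$. Now $K(x,\cdot)$ is the convolution of the $L^1$-functions $\Delta_x$ and $\overline{g_x(-\,\cdot)}$, so
\[
\widehat{\Delta_x}\cdot\overline{\widehat{g_x}}=0\qquad\text{for almost every }x.
\]
If such an $x$ lies in $X$, the continuous function $\widehat{\Delta_x}$ vanishes on a dense set by Lemma \ref{lm:dense}, and hence $\Delta_x\equiv0$. Since $X$ is open and $x\mapsto\|\Delta_x\|_1$ is continuous, $\Delta_x\equiv0$ for every $x\in X$.
\end{proof}

\section{STFT phase retrieval on $\R^d$}\label{sec:main}

\subsection{Connectivity}

For $f\in L^2(\R^d)$, let $C(f):=\{t\in\R^d\mid f(t)\neq0\}$, and let $C^*(f)$ be the set of points at which $C(f)$ has Lebesgue density $1$. Changing $C(f)$ by a null set does not affect $C^*(f)$. By Lebesgue's density theorem, $C(f)$ and $C^*(f)$ differ by a null set. Consequently,
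\begin{equation}\label{eq:pos}
\begin{gathered}
\text{every open set that meets $C^*(f)$}\\
\text{meets $C^*(f)\cap C(f)$ in a set of positive measure.}
\end{gathered}
\end{equation}

\begin{definition}
A \emph{chain} is a finite sequence $z_0,\dots,z_n\in C^*(f)$ with $z_{k+1}-z_k\in X$ for $0\leq k<n$. Being joined by a chain is an equivalence relation on $C^*(f)$. Its classes $(C_m)_{m\in I}$ are the \emph{$X$-connectivity components} of $f$, and $f$ is \emph{$X$-connected} if there is at most one of them.
\end{definition}

We have $C_m=C^*(f)\cap(C_m+X)$, and $C_m+X$ is open. So each component is measurable and, by \eqref{eq:pos}, has positive measure. As the components are disjoint, $I$ is countable.

We can now state Bartusel's theorem, for the larger class $\mathcal W(\R^d)$.

\begin{theorem}\label{thm:main}
Let $g\in\mathcal W(\R^d)$. In particular, $g$ may be any non-zero window of exponential decay or, if $d=1$, any non-zero one-sided window. Let $f\in L^2(\R^d)$ have the $X$-connectivity components $(C_m)_{m\in I}$.
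\begin{enumerate}[a)]
\item For $\tilde f\in L^2(\R^d)$, we have $|V_gf|=|V_g\tilde f|$ if and only if $C^*(\tilde f)=C^*(f)$ and there are constants $\gamma_m\in\T$ such that $\tilde f\equiv\gamma_mf$ on $C_m$ for every $m\in I$.
\item The signal $f$ is phase retrievable with respect to $g$ if and only if it is $X$-connected.
\end{enumerate}
\end{theorem}

\subsection{Phase initialization and propagation}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) Suppose that $|V_gf|=|V_g\tilde f|$, so that $f_x\equiv\tilde f_x$ for all $x\in X$ by Theorem \ref{thm:prod}. The choice $x=0$ gives $|f|\equiv|\tilde f|$, and hence $C^*(\tilde f)=C^*(f)$. By Fubini's theorem, almost every $t\in\R^d$ satisfies
\begin{equation}\label{eq:row}
\tilde f(t)\overline{\tilde f(t-x)}=f(t)\overline{f(t-x)}\qquad\text{for almost every }x\in X.
\end{equation}
Let $P$ be the set of all $t\in C^*(f)$ that satisfy \eqref{eq:row} and $|\tilde f(t)|=|f(t)|\neq0$. Then $C^*(f)\setminus P$ is a null set, so $P$ is dense in $C^*(f)$ by \eqref{eq:pos}. For $t\in P$, put $\gamma(t):=\tilde f(t)/f(t)\in\T$. Dividing \eqref{eq:row} by $\tilde f(t)$ and conjugating, we get
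\[
\tilde f\equiv\gamma(t)\,f\qquad\text{on the open set }t-X=t+X.
\]

Let $s,t\in P$ with $s-t\in X$. Then $\gamma(s)f\equiv\gamma(t)f$ on $(s+X)\cap(t+X)$. This open set contains $s$, so \eqref{eq:pos} gives $\gamma(s)=\gamma(t)$. Hence $\gamma$ is constant along every chain in $P$.

Any two points of $P\cap C_m$ are joined by a chain in $C^*(f)$. Since $X$ is open and $P$ is dense in $C^*(f)$, a small perturbation of the intermediate points turns it into a chain in $P$. Thus $\gamma=\tilde f/f$ equals a constant $\gamma_m\in\T$ on $P\cap C_m$, which is almost all of $C_m$.

For the converse, recall that $I$ is countable. After a change on a null set, we may therefore assume that $\tilde f=\gamma_mf$ everywhere on each $C_m$, and that $\tilde f=f=0$ outside $C^*(f)=C^*(\tilde f)$. For $x\in X$ and $t\in\R^d$, either $t$ and $t-x$ lie in the same component, or one of them lies outside $C^*(f)$. In both cases $\tilde f_x(t)=f_x(t)$, and Theorem \ref{thm:prod} yields $|V_gf|=|V_g\tilde f|$.

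b) If there is at most one component, then $f$ is phase retrievable by a), since both signals in a) vanish almost everywhere outside $C^*(f)$. Otherwise, let $\tilde f$ arise from $f$ by changing the sign on one component. By a), $|V_g\tilde f|=|V_gf|$. As $f$ is non-zero on a set of positive measure in each component, $\tilde f$ is not a constant multiple of $f$.
\end{proof}

\subsection{Examples}

If $X=\R^d$, then every signal is $X$-connected and hence phase retrievable. The following windows have this property but lie outside the two classes of \cite{Bar}.

\begin{example}
Let $g(t):=\prod_{j=1}^d(1+t_j)^{-1}$ on $[0,\infty)^d$ and $g:=0$ elsewhere, where $d\geq2$. Then $g\in\mathcal W(\R^d)$, with $v_1,\dots,v_d$ the negatives of the standard basis vectors. The same basis works for every non-zero window supported in this orthant.
\end{example}

\begin{example}
Let $g(t):=e^t$ for $t<0$ and $g(t):=(1+t)^{-1}$ for $t\geq0$. Then $g\in\mathcal W(\R)$, with $v_1=-\frac12$. Exponential decay at one end of the line is thus sufficient.
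\end{example}

\section{Concluding remarks}

The decay of the window is used only in Lemma \ref{lm:dense}. Theorem \ref{thm:main} therefore holds for every non-zero $g\in L^2(\R^d)$ such that each section $V_gg(x,\cdot)$ either vanishes identically or is non-zero on a dense set. Lemma \ref{lm:dense} is weaker than the statement on null sets in \cite[Theorem 5.1.8]{Bar}, which we neither need nor reprove.

The recovery of the phases in Section \ref{sec:proof} uses only that $X$ is an open symmetric neighbourhood of $0$. Once the set $P$ has been chosen, it is the same argument as on a discrete support graph.

\end{document}
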